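\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\Zl}{\overline{\mathbb{Z}_\ell}}
\newcommand{\Fl}{\overline{\mathbb{F}_\ell}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Residual monodromy of geometric local systems]{Residual monodromy of geometric local systems: uniformity in the coefficients}
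\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal proper complex variety and $n$ a positive integer. We show that for all primes $\ell$ larger than a constant depending only on $X$ and $n$, every rank $n$ local system on $X$ which arises from geometry and has infinite monodromy has large monodromy modulo every prime above $\ell$: the residual image involves a simple group of Lie type in characteristic $\ell$. No bound is placed on the field of coefficients. At the remaining primes we bound the depth of congruences with virtually solvable representations. The results extend to open varieties, once the orders of the eigenvalues at infinity are bounded, and to summands of integral variations of Hodge structure.

They follow from a theorem on the character variety: the Zariski closure of the set of all such local systems contains no virtually solvable representation.
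\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the position, inside the space of all representations of the fundamental group of a complex variety $X$, of those which arise from geometry. Litt \cite[Theorem 1.1.3]{litt2} proved that they form an $\ell$-adically discrete set. Motivated by the Frey--Mazur conjecture, he also showed that an irreducible representation with finite image is the only geometric point of a ball whose radius tends to $1$ with $\ell$ \cite[Theorem 1.1.12]{litt2}.

These theorems concern closed balls of radius less than $1$. The open unit ball, which consists of all lifts of a given mod $\ell$ representation, usually contains infinitely many geometric points, defined over larger and larger fields. We control the whole open ball, at all primes at once, and simultaneously for all centers with virtually solvable image. The outcome is a function field analogue of Serre's uniformity problem for motives of fixed rank with arbitrary coefficients.

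\subsection{Main results}
Let $X$ be a connected normal complex variety, with smooth locus $X^{\mathrm{sm}}$, and put $\Gamma=\pi_1(X^{\mathrm{an}})$. For each prime $\ell$ fix an embedding $\Qb\subset\Ql$, and normalize the valuation by $v_\ell(\ell)=1$.

\begin{defn}
A semisimple representation $\rho:\Gamma\to GL_n(\Qb)$ is \emph{integral Hodge} if
\begin{enumerate}
\item the eigenvalues of every $\rho(\gamma)$ are algebraic integers, and
\item for every $\iota:\Qb\hookrightarrow\C$, the local system $\iota\rho$ underlies a polarizable complex variation of Hodge structure on $X^{\mathrm{sm}}$.
\end{enumerate}
It has \emph{exponent $m$} if, after pullback to any smooth curve mapping to $X^{\mathrm{sm}}$, the eigenvalues of the monodromy around the punctures are $m$-th roots of unity. We write $\Sigma(X,n,m)$ for the set of integral Hodge representations of rank $n$ and exponent $m$ with \emph{infinite image}.
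\end{defn}

If $X$ is proper, every representation has exponent $1$. The set $\Sigma(X,n,m)$ is stable under $\operatorname{Gal}(\Qb/\Q)$, so the choice of the embeddings $\Qb\subset\Ql$ plays no role.

\begin{example}
Say that $\rho$ \emph{arises from geometry} if on some dense open $X^\circ\subset X$ it is a subquotient of $R^if_*\Qb$, with $f:Y\to X^\circ$ smooth and proper. Such a $\rho$ is integral Hodge (Proposition \ref{geometry}). By semisimplicity, every $\Ql$-representation arising from geometry is obtained from such a $\rho$ by extending scalars.

The set $\Sigma(X,n,m)$ is often infinite. One can twist by characters of finite order and induce from covers, and Lam and Litt \cite{lam-litt} have constructed infinite families of a less formal kind.
\end{example}

\subsubsection{Results on congruences}
The main arithmetic result is the following.

\begin{theorem}\label{main}
For all $n,m\geq1$ there is a positive integer $N=N(X,n,m)$ with the following property. Let $\ell$ be any prime, $I\subset\Zl$ an ideal, and $\tau:\Gamma\to GL_n(\Zl)$ a representation with virtually solvable image. If some $\rho\in\Sigma(X,n,m)$ satisfies
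$$\Tr(\rho)\equiv\Tr(\tau)\bmod I,$$
then $N\in I$.

If $X$ is a smooth projective curve of genus $g\geq2$ whose hyperbolic systole is at least $\delta>0$, then $N$ can be chosen to depend only on $g$, $n$ and $\delta$.
\end{theorem}

Thus, when $\ell\nmid N$, every geometric point of exponent $m$ in the open unit ball around $\tau$ has finite image. Write $\bar\rho:\Gamma\to GL_n(\Fl)$ for the semisimplified reduction of $\rho$.

\begin{corollary}\label{residual}
There is a constant $\ell_0=\ell_0(X,n,m)$ such that the following hold for all primes $\ell>\ell_0$.
\begin{enumerate}
\item For every $\rho\in\Sigma(X,n,m)$, the group $\bar\rho(\Gamma)$ has a composition factor which is a simple group of Lie type in characteristic $\ell$. If $n=2$, it contains a conjugate of $SL_2(\mathbb{F}_\ell)$.
\item Suppose $X$ is proper. Let $E$ be any number field, $\lambda$ a prime of $E$ above $\ell$, and $A\to X$ an abelian scheme with an action of $\mathscr{O}_E$, of relative dimension $n[E:\Q]/2$. If the monodromy group of $A[\lambda]$ is solvable, or has order prime to $\ell$, then $A$ is isotrivial.
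\end{enumerate}
\end{corollary}

The next consequence needs no hypothesis at infinity. For geometric representations and almost all $\ell$, it gives the best possible radius in \cite[Theorem 1.1.12]{litt2}.

\begin{corollary}\label{radius}
Let $G$ be a finite quotient of $\Gamma$ and let $n\geq 1$. There is a positive integer $N_G$ with the following property. Let $\rho,\tau:\Gamma\to GL_n(\Zl)$ be representations such that $\tau$ factors through $G$ and $\rho\otimes\Ql$ comes from an integral Hodge representation. If
$$\rho\equiv\tau\bmod\ell^c\qquad\text{with}\qquad c>\max\left(\frac1{\ell-1},\,v_\ell(N_G)\right),$$
then $\rho\simeq\tau$.
\end{corollary}

When $b_1(X)>0$ and $\ell\nmid|G|$, a twist of $\tau$ by a character of order $\ell$ shows that $1/(\ell-1)$ cannot be lowered.

\begin{remark}
Theorem \ref{main} fails if the exponent is allowed to vary. Let $\ell$ be odd and $\zeta$ a primitive $\ell$-th root of unity. The companion matrices of $(x-\zeta)(x-\zeta^{-1})$ and $(x-1)^2$ generate the monodromy group of a hypergeometric local system on $\mathbb{P}^1\setminus\{0,1,\infty\}$. This local system arises from geometry and has infinite monodromy, but it is unipotent modulo $1-\zeta$.
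\end{remark}

\begin{remark}
One cannot expect $\bar\rho$ to be irreducible whenever $\rho$ is. Let $X$ be a projective curve carrying a geometric local system $V$ with Zariski-dense monodromy in $SL_2$, and let $f:X'\to X$ be a connected \'etale double cover. Take a character $\chi$ of $\pi_1(X')$ of order $\ell$ which is not fixed by the deck involution. Then $V\otimes f_*\chi$ is irreducible, and its reduction is reducible.
\end{remark}

\subsubsection{The Zariski closure of the geometric points}
Let $M(\Gamma)$ be the $GL_n$-character variety of $\Gamma$ over $\Q$. Theorem \ref{main} comes from a statement in characteristic zero.

\begin{theorem}\label{closure}
The Zariski closure of $\Sigma(X,n,m)$ in $M(\Gamma)$ contains no representation with virtually solvable image.
\end{theorem}

So all members of $\Sigma(X,n,m)$ satisfy a common polynomial identity in their traces which fails for every virtually solvable representation. Behind this is a constraint on \emph{all} points of the closure, including the transcendental ones. We state it here for a projective curve; Theorem \ref{curves} is the general version.

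\begin{theorem}\label{unstable-intro}
Let $X$ be a smooth projective curve of genus at least $2$. Let $Z\subset M(\Gamma)$ be a closed subvariety, irreducible over $\Q$, in which the points of $\Sigma(X,n,1)$ are Zariski-dense. Then $Z_\C$ has an irreducible component all of whose points are local systems with non-semistable underlying vector bundle.
\end{theorem}

\begin{remark}
We record what is not proved here. The integer $N$ depends on $n$ and is not made effective. For curves we do not know whether the dependence on the systole can be removed. The method is Hodge-theoretic, so it does not reach the arithmetic representations of \cite{litt2} unless they are known to be integral Hodge. Finally, we do not classify the components of the closure in Theorem \ref{closure}.
\end{remark}

\subsection{Overview of the proof}
\subsubsection{Sketch proof of Theorems \ref{closure} and \ref{unstable-intro}}
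We may assume that $X$ is a curve. Choose a generic sequence of points $\rho_i\in Z$ which are integral Hodge with infinite image. Their Galois conjugates stay in a compact set, and so have a limiting distribution $\nu$ along a subsequence. We then compare two facts.

First, Breuillard's height gap theorem forces a definite proportion of the conjugates of each $\rho_i$ to be non-unitary. The Hodge filtration of a non-unitary variation destabilizes its underlying bundle. Hence $\nu$ gives positive mass to the locus of non-semistable bundles.

Second, that locus is complex-analytic. A limiting distribution of \emph{integral} points, generic in $Z$, gives no mass to analytic subsets of dimension less than $\dim Z$; we prove this with an auxiliary polynomial. So the non-semistable locus contains a whole component of $Z_\C$.

Virtually solvable representations have semistable underlying bundles, and they form a subvariety defined over $\Q$. If this subvariety met $Z$, it would meet every component of $Z_\C$. It is therefore disjoint from $Z$.

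\subsubsection{Sketch proof of Theorem \ref{main}}
By the Nullstellensatz, some polynomial in traces with integer coefficients vanishes on $\Sigma(X,n,m)$ and takes a constant value $N\neq0$ on the virtually solvable locus. Now reduce modulo $I$.

\subsection{Comparison to previous work}
For a single $\rho$, Corollary \ref{residual}(1) follows from strong approximation \cite{mvw}. Deligne's finiteness theorem \cite{deligne} makes this uniform as long as the degree of the coefficient field is bounded.

The bounds on level structures and torsion of Nadel \cite{nadel}, Hwang--To \cite{hwang-to}, Bakker--Tsimerman \cite{bakker-tsimerman}, Brunebarbe \cite{brunebarbe} and Looper--Yap \cite{looper-yap} are more uniform in the base than ours. However, they fix the rank of the local system over $\Z$, that is, $n[E:\Q]$. Here only $n$ is fixed, and the congruence is imposed at a single prime of $E$.

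The closest results are those of Litt \cite{litt1,litt2} and Kadets--Litt \cite{kadets-litt}. They allow arbitrary coefficients and apply to all semisimple arithmetic representations. For each $\ell$ they treat a ball of radius less than $1$, so they do not constrain $\bar\rho$ when the coefficients are sufficiently ramified at $\ell$. They also rely on a Galois action, which is not known to be available for an arbitrary integral variation of Hodge structure.

Several ingredients have known origins. Landesman and Litt \cite{landesman-litt} used the instability of non-unitary variations to show that geometric local systems of small rank on a very general curve have finite monodromy. They fix the representation and move the curve, whereas we move the representation. The use of the height gap \cite{breuillard} to compare the number of non-compact places with the degree of a trace field is in the spirit of \cite{fhr,bcdt}. Lemma \ref{auxiliary} combines Smyth's inequality $\int\log|P|\geq0$ for conjugate algebraic integers \cite{smyth} with an interpolation argument of the kind used by Bombieri and Pila \cite{bombieri-pila}.

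\section{Preliminaries on character varieties}
The rank $n$ is fixed from now on.

\subsection{Basics of character varieties}\label{basics}
Let $\Gamma$ be a finitely generated group. Let
$$\pi:\Hom(\Gamma,GL_n)\to M(\Gamma)$$
be the quotient by conjugation in the sense of geometric invariant theory, taken over $\Q$. Over an algebraically closed field of characteristic zero, the points of $M(\Gamma)$ are the isomorphism classes of semisimple representations, and $\pi$ sends $\rho$ to its semisimplification $\rho^{\mathrm{ss}}$. The image under $\pi$ of a Zariski-closed conjugation-invariant set is Zariski-closed.

The coordinate ring of $M(\Gamma)$ is generated by finitely many functions $\rho\mapsto\Tr\rho(\gamma_j)$, $1\leq j\leq s$. We use them to view $M(\Gamma)$ as a closed subscheme of $\mathbb{A}^s_\Q$. Integral Hodge representations then have algebraic integer coordinates.

\begin{lemma}\label{solvable-locus}
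There is a closed subvariety $T(\Gamma)\subset M(\Gamma)$, defined over $\Q$, such that a representation $\rho$ over an algebraically closed field of characteristic zero has virtually solvable image if and only if $\pi(\rho)\in T(\Gamma)$.
\end{lemma}
\begin{proof}
In characteristic zero, a virtually solvable subgroup of $GL_n$ has a triangularizable subgroup of index at most some $J=J(n)$ \cite[3.6 and 10.11]{wehrfritz}. Let $\Gamma_0$ be the intersection of the finitely many subgroups of $\Gamma$ of index at most $J$. Define $T(\Gamma)$ by the equations $\Tr\rho(\gamma)=n$ for $\gamma\in[\Gamma_0,\Gamma_0]$. These hold if $\rho(\Gamma)$ is virtually solvable. Conversely, they imply that $\rho([\Gamma_0,\Gamma_0])$ is unipotent, so that $\rho(\Gamma_0)$ is solvable.
\end{proof}

\subsection{The unstable locus}\label{unstable-section}
Fix $g,r$ with $2g-2+r>0$. Let $\mathscr{T}$ be the Teichm\"uller space of curves of genus $g$ with $r$ punctures, and $\Pi$ the corresponding surface group. For $t\in\mathscr{T}$, let $C_t\subset\overline{C}_t$ be the curve and its smooth compactification. Let $R$ be the reduced complex variety of representations $\Pi\to GL_n(\C)$ with unipotent monodromy at every puncture. It is the full preimage of the closed subset $\pi(R)\subset M(\Pi)(\C)$.

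For $\rho\in R$, let $V_{t,\rho}$ be Deligne's canonical extension to $\overline{C}_t$ of the flat bundle defined by $\rho$. Its residues are nilpotent, so it has degree zero, and $\rho\mapsto V_{t,\rho}$ is an exact functor. Near a puncture with local coordinate $w$ and loop $\gamma$, a frame is obtained by applying $\exp(-\frac{\log w}{2\pi i}\log\rho(\gamma))$ to a flat frame. Since $\log\rho(\gamma)$ is a polynomial in $\rho(\gamma)$, the bundles $V_{t,\rho}$ form a holomorphic family over $\mathscr{T}\times R$. Set
$$U=\{(t,\rho)\in\mathscr{T}\times R\mid V_{t,\rho}\text{ is not semistable}\},$$
and let $U_t\subset R$ be its fiber over $t$.

\begin{prop}\label{unstable}
\begin{enumerate}
\item $U$ is closed, and each $U_t$ is an analytic subset of $R$.
\item $U_t=\pi^{-1}(\pi(U_t))$.
\item $\pi(U_t)$ is disjoint from $T(\Pi)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) we use Faltings's criterion \cite[Theorem I.2]{faltings}: a bundle $V$ of degree zero on a smooth projective curve is semistable if and only if $H^0(V\otimes F)=0$ for some non-zero bundle $F$ with $\chi(F)=0$. Thus $U_t$ is the intersection, over all such $F$, of the sets
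$$\{\rho\in R\mid H^0(\overline{C}_t,V_{t,\rho}\otimes F)\neq0\}.$$
These are closed analytic by Grauert's semicontinuity theorem, so $U_t$ is as well.

Now suppose $(t,\rho)\notin U$, and choose $F$ as in the criterion. It is holomorphically trivial away from a point, so it is given by a transition matrix on a punctured coordinate disc. Extending the coordinate to nearby fibers and using the same matrix, we deform $F$ to the nearby curves. By semicontinuity, the criterion holds on a neighborhood of $(t,\rho)$. So $U$ is closed.

For (2), note that an extension of two bundles of degree zero is semistable exactly when both of them are. Hence $V_{t,\rho}$ is semistable if and only if $V_{t,\rho^{\mathrm{ss}}}$ is.

For (3), let $\rho\in R$ be semisimple with virtually solvable image. The identity component of the Zariski closure of $\rho(\Pi)$ is then a torus. In particular $\rho(\Pi)$ has no non-trivial unipotent elements, so $\rho$ extends to a local system on $\overline{C}_t$. On a finite \'etale cover of $\overline{C}_t$, the bundle $V_{t,\rho}$ becomes a sum of line bundles of degree zero. It is therefore semistable.
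\end{proof}

\begin{defn}
An \emph{$e$-cell} in $\C^s$ is the image of the closed unit polydisc in $\C^e$ under a map which is holomorphic near the closed polydisc of radius $2$.
\end{defn}

\begin{corollary}\label{cells}
Let $Z'\subset\pi(R)$ be an irreducible closed complex subvariety of dimension $d\geq1$ which is not contained in $\pi(U_t)$. Then $Z'\cap\pi(U_t)$ is covered by countably many $(d-1)$-cells.
\end{corollary}
\begin{proof}
Let $W$ be an irreducible component of $\pi^{-1}(Z')$ dominating $Z'$. It is closed, and it is conjugation-invariant because $GL_n$ is connected. So $\pi(W)=Z'$. The analytic set $A=W\cap U_t$ is a proper subset of $W$, and hence is nowhere dense in it. By Proposition \ref{unstable}(2), we have $\pi(A)=Z'\cap\pi(U_t)$ and $A=W\cap\pi^{-1}(\pi(A))$. It follows that $\pi(A)$ has empty interior in $Z'$.

Write $A$ as a countable union of complex manifolds on each of which $\pi$ has constant rank. This rank is at most $d-1$, since otherwise $\pi(A)$ would contain a non-empty open subset of $Z'$. The constant rank theorem now provides the cells.
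\end{proof}

\section{Properties of integral Hodge representations}
\subsection{Basic properties}
We need three standard facts from Hodge theory.

\begin{theorem}\label{hodge}
Let $\mathbb{V}$ be a polarized complex variation of Hodge structure of rank $n$ on a smooth quasi-projective variety $S$.
\begin{enumerate}
\item The local system $\mathbb{V}$ is semisimple, and each of its direct summands underlies a polarizable complex variation \cite[1.11--1.13]{deligne}.
\item If $S$ is a hyperbolic curve, parallel transport along a path of hyperbolic length $L$ has norm at most $e^{\kappa L}$ for the Hodge metric, where $\kappa$ depends only on $n$ \cite{griffiths-schmid}, \cite[\S1]{deligne}.
\item If $S$ is a curve, the local monodromies are unipotent, and the canonical extension of $\mathbb{V}$ is semistable, then $\mathbb{V}$ is unitary \cite[\S4.1]{landesman-litt}.
\end{enumerate}
\end{theorem}

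Part (2) is the distance-decreasing property of period maps. Part (3) holds because the curvature formula for Hodge bundles gives $\deg F^p\geq0$, with equality only if $F^p$ is preserved by the connection.

\begin{prop}\label{geometry}
A representation which arises from geometry is integral Hodge.
\end{prop}
\begin{proof}
Shrink $X^\circ$ so that it is smooth and affine, and $R^if_*\Q$ is a polarizable variation on it. As $X$ is normal, $\pi_1(X^\circ)\to\Gamma$ is surjective. The image of $R^if_*\Z$ is an invariant lattice, so the eigenvalues are algebraic integers. By Theorem \ref{hodge}(1), $\rho$ is semisimple and each $\iota\rho$ underlies a polarizable variation on $X^\circ$. The local system extends to $X^{\mathrm{sm}}$, and so the variation does too, by the removable singularity theorem for period maps \cite[\S9]{griffiths}.
\end{proof}

\begin{lemma}\label{kronecker}
Let $\rho$ be an integral Hodge representation on a smooth curve $C$.
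\begin{enumerate}
\item The eigenvalues of its local monodromies are roots of unity.
\item If the image of $\rho$ is virtually solvable, then it is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), remove points so that $C$ is hyperbolic. A loop around a puncture is freely homotopic to arbitrarily short loops. By Theorem \ref{hodge}(2), its eigenvalues have absolute value $1$ under every complex embedding. They are algebraic integers, so Kronecker's theorem applies.

For (2), semisimplicity implies that $\rho$ becomes a sum of characters on a finite \'etale cover. By Theorem \ref{hodge}(1), every conjugate of each of these characters underlies a polarizable variation of rank one, and hence is unitary. Apply Kronecker's theorem to their values on a finite generating set.
\end{proof}

\subsection{Non-unitary conjugates}
We use the notation of Section \ref{unstable-section}, and write $\Sigma_t=\Sigma(C_t,n,1)$. For $z\in\Qb^s$, let $\nu_z$ be the uniform probability measure on the set of conjugates of $z$ in $\C^s$. Let $h$ denote the absolute logarithmic Weil height.

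\begin{theorem}[Breuillard, {\cite[Corollary 1.7]{breuillard}}]\label{gap}
There are an integer $b\geq1$ and a real number $\eta>0$, depending only on $n$, with the following property. If a finite set $F\subset GL_n(\Qb)$ contains $1$ and generates a group which is not virtually solvable, then some product of $b$ elements of $F$ has an eigenvalue $\alpha$ with $h(\alpha)>\eta$.
\end{theorem}

\begin{prop}\label{mass}
Let $\Omega\subset\mathscr{T}$ be compact. There exist a compact set $K\subset R$ and $\epsilon>0$ such that, for every $t\in\Omega$ and $\rho\in\Sigma_t$, there is a probability measure $\mu$ on $K$ with
$$\pi_*\mu=\nu_{\pi(\rho)}\qquad\text{and}\qquad\mu(U_t)\geq\epsilon.$$
\end{prop}
\begin{proof}
Fix a finite symmetric generating set $F\ni1$ of $\Pi$. As $t$ ranges over $\Omega$, the elements of $F$ are represented by based loops on $C_t$ of bounded hyperbolic length. By Theorem \ref{hodge}(2) there is therefore a constant $B>1$ such that, for $t\in\Omega$ and $\rho\in\Sigma_t$, each $\iota\rho$ is conjugate to a point $\rho_\iota$ of the compact set
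$$K=\{\sigma\in R\mid\|\sigma(\gamma)\|\leq B\text{ for all }\gamma\in F\}.$$
Indeed, it suffices to write $\iota\rho$ in a basis which is orthonormal for the Hodge metric at the base point.

By Lemma \ref{kronecker}(2), $\rho(\Pi)$ is not virtually solvable. Let $\alpha$ be the eigenvalue given by Theorem \ref{gap} for the set $\rho(F)$. Choose a number field $E$ containing $\alpha$ and the matrix entries of $\rho$, and put
$$\mu=\frac1{[E:\Q]}\sum_{\iota:E\hookrightarrow\C}\delta_{\rho_\iota}.$$
Then $\pi_*\mu=\nu_{\pi(\rho)}$. We always have $|\iota\alpha|\leq B^b$. If $\rho_\iota\notin U_t$, then $\rho_\iota$ is unitary by Theorem \ref{hodge}(3), so $|\iota\alpha|=1$. Since $\alpha$ is an algebraic integer,
$$\eta<h(\alpha)=\frac1{[E:\Q]}\sum_\iota\log\max(1,|\iota\alpha|)\leq\mu(U_t)\cdot b\log B.$$
So we may take $\epsilon=\eta/(b\log B)$.
\end{proof}

\section{Distribution of Galois conjugates}
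\subsection{An auxiliary polynomial}
Let $Z\subset\mathbb{A}^s_\Q$ be a closed subvariety, irreducible over $\Q$. A sequence in $Z(\Qb)$ is \emph{generic} if each proper closed $\Q$-subvariety of $Z$ contains only finitely many of its terms. There are only countably many such subvarieties, so every Zariski-dense subset of $Z(\Qb)$ contains a generic sequence.

\begin{lemma}\label{auxiliary}
Suppose $d=\dim Z\geq1$. Let $(z_i)$ be a generic sequence in $Z$ whose coordinates are algebraic integers, and whose conjugates all lie in a fixed bounded subset of $\C^s$. If $\nu_{z_i}$ converges weakly to $\nu$, then $\nu(A)=0$ for every $(d-1)$-cell $A\subset\C^s$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the holomorphic map defining $A$. Let $D\subset\C^s$ be a closed polydisc containing all conjugates of all the $z_i$, as well as the image under $\varphi$ of the closed polydisc of radius $2$. After reordering, the coordinates $x_1,\dots,x_d$ are algebraically independent on $Z$.

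Let $\mathscr{P}_k$ be the set of $P\in\Z[x_1,\dots,x_d]$ of degree less than $k$ in each variable, with coefficients of absolute value less than $2^k$. There is an integer $a\geq1$, independent of $k$, such that $|P|\leq2^{ak}$ on $D$ for all $P\in\mathscr{P}_k$. Fix an integer $q\geq3$.

\emph{Step 1.} We claim that for large $k$ there is a non-zero $P\in\mathscr{P}_k$ with
\begin{equation}\label{small}
|P|\leq2^{-(q-1)k}\quad\text{on }A.
\end{equation}
For $P\in\mathscr{P}_k$, expand $P\circ\varphi=\sum_Jc_J(P)w^J$, where $J\in\Z_{\geq0}^{d-1}$. Cauchy's inequalities give $|c_J(P)|\leq2^{ak-|J|}$. Put $u=(a+q)k$, and call $J$ \emph{low} if all its entries are less than $u$. There are $u^{d-1}$ low indices, and
\begin{equation}\label{tail}
\sum_{J\text{ not low}}|c_J(P)|\leq(d-1)2^{d-1}\cdot2^{-qk}.
\end{equation}

Cut the square $[-2^{ak},2^{ak}]^2\subset\C$ into $2^{2u+2}$ squares of side $2^{-qk}$. Sort the polynomials according to the squares in which their low coefficients lie. The number of classes is at most
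$$2^{(2u+2)u^{d-1}}=2^{O(k^d)},$$
while $\mathscr{P}_k$ contains $2^{k^{d+1}}$ polynomials with non-negative coefficients. For large $k$, two of these fall in the same class. Their difference $P$ is a non-zero element of $\mathscr{P}_k$ with $|c_J(P)|\leq2\cdot2^{-qk}$ for all low $J$. With (\ref{tail}), this gives
$$|P|\leq\left(2u^{d-1}+(d-1)2^{d-1}\right)2^{-qk}\quad\text{on }A,$$
which implies (\ref{small}) for large $k$.

\emph{Step 2.} Fix such $k$ and $P$. The open set $O=\{|P|<2^{-(q-2)k}\}$ contains $A$. The polynomial $P$ does not vanish identically on $Z$, so for large $i$ the number $P(z_i)$ is a non-zero algebraic integer. Its norm has absolute value at least $1$, whence
$$0\leq\int\log_2|P|\,d\nu_{z_i}\leq ak-(q-2)k\,\nu_{z_i}(O).$$
As $O$ is open, we obtain
$$\nu(A)\leq\nu(O)\leq\liminf_i\nu_{z_i}(O)\leq\frac a{q-2}.$$
Since $a$ does not depend on $q$, we may let $q\to\infty$.
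\end{proof}

\subsection{The Zariski closure}
For a compact set $\Omega\subset\mathscr{T}$, let $\Sigma_\Omega\subset M(\Pi)(\Qb)$ be the image of $\bigcup_{t\in\Omega}\Sigma_t$. Theorem \ref{unstable-intro} is the case of part (1) below in which $r=0$ and $\Omega$ is a point.

\begin{theorem}\label{curves}
\begin{enumerate}
\item Let $Z\subset M(\Pi)$ be a closed subvariety, irreducible over $\Q$, in which $Z\cap\Sigma_\Omega$ is Zariski-dense. Then for some $t\in\Omega$, an irreducible component of $Z_\C$ is contained in $\pi(U_t)$.
\item The Zariski closure of $\Sigma_\Omega$ is disjoint from $T(\Pi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (1). As $\pi(R)$ is Zariski-closed and defined over $\Q$, it contains $Z(\C)$. Choose $t_i\in\Omega$ and $\rho_i\in\Sigma_{t_i}$ so that the points $z_i=\pi(\rho_i)$ form a generic sequence in $Z$. Let $\mu_i$ be the measures on $K$ given by Proposition \ref{mass}. After passing to a subsequence, $t_i\to t$ and $\mu_i\to\mu$ weakly. Then $\nu_{z_i}\to\nu:=\pi_*\mu$, and $\mu$ is supported on $\pi^{-1}(Z(\C))$.

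The measures $\delta_{t_i}\otimes\mu_i$ converge weakly to $\delta_t\otimes\mu$, and $U$ is closed by Proposition \ref{unstable}(1). Therefore
\begin{equation}\label{positive}
\mu(U_t)\geq\limsup_i\mu_i(U_{t_i})\geq\epsilon.
\end{equation}
In particular $Z(\C)$ meets $\pi(U_t)$, which proves (1) if $\dim Z=0$.

Suppose that $d=\dim Z\geq1$, and that no component of $Z_\C$ lies in $\pi(U_t)$. All these components have dimension $d$. By Corollary \ref{cells}, $Z(\C)\cap\pi(U_t)$ is contained in a countable union of $(d-1)$-cells. This union is $\nu$-null by Lemma \ref{auxiliary}. Hence $\mu(U_t)=0$, contradicting (\ref{positive}).

For (2), let $Z$ be a $\Q$-irreducible component of the closure of $\Sigma_\Omega$, and suppose that it meets $T(\Pi)$. The intersection is defined over $\Q$, and $\operatorname{Gal}(\Qb/\Q)$ permutes the geometric components of $Z$ transitively. So every component of $Z_\C$ meets $T(\Pi)$. This is incompatible with (1) and Proposition \ref{unstable}(3).
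\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
We may assume $\dim X\geq1$. Let $X^\circ\subset X$ be a smooth affine dense open subset; by normality, $\pi_1(X^\circ)$ surjects onto $\Gamma$. By the Lefschetz theorem \cite[Part II, \S5.1]{goresky-macpherson}, there is a smooth connected curve $C_0\subset X^\circ$ whose fundamental group surjects onto $\Gamma$. Remove points from $C_0$ so that it has at least three punctures. Then the loop around each puncture has order exactly $m$ in $H_1(C_0,\Z/m)$.

Let $C\to C_0$ be the \'etale cover with group $H_1(C_0,\Z/m)$, and let $\Pi=\pi_1(C)$. The curve $C$ is hyperbolic, and the image of $\Pi$ in $\Gamma$ has finite index. Restriction defines a morphism $M(\Gamma)\to M(\Pi)$ which carries $\Sigma(X,n,m)$ into $\Sigma(C,n,1)$, and $T(\Gamma)$ into $T(\Pi)$. Now apply Theorem \ref{curves}(2), taking for $\Omega$ the point corresponding to $C$.
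\end{proof}

\section{Congruences}
\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{closure}, the closure of $\Sigma(X,n,m)$ and the variety $T(\Gamma)$ are disjoint closed subvarieties of $\mathbb{A}^s_\Q$. Applying the Nullstellensatz and clearing denominators, we find $P,Q\in\Z[x_1,\dots,x_s]$ and a positive integer $N$ with
$$P+Q=N,\qquad P|_{\Sigma(X,n,m)}=0,\qquad Q|_{T(\Gamma)}=0.$$
Let $\rho,\tau,I$ be as in the theorem. The points $\pi(\rho)$ and $\pi(\tau)$ have coordinates in $\Zl$ and are congruent modulo $I$. By Lemma \ref{solvable-locus}, $\pi(\tau)\in T(\Gamma)$. Hence
$$N=P(\pi(\tau))\equiv P(\pi(\rho))=0\bmod I.$$

For the last assertion we use Mumford's compactness theorem \cite{mumford}. It gives a compact set $\Omega\subset\mathscr{T}$ such that every genus $g$ curve of systole at least $\delta$ is isomorphic to $C_t$ for some $t\in\Omega$. The same argument then applies to $\Sigma_\Omega$, by Theorem \ref{curves}(2).
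\end{proof}

\begin{proof}[Proof of Corollary \ref{residual}]
Let $\ell\nmid N$ and $H=\bar\rho(\Gamma)$. If $|H|$ were prime to $\ell$, the inclusion $H\subset GL_n(\Fl)$ would lift to $GL_n(\Zl)$. We would obtain a representation $\tau$ with finite image whose trace is congruent to that of $\rho$ modulo the maximal ideal, contrary to Theorem \ref{main}. So $\ell$ divides $|H|$.

By Larsen and Pink \cite[Theorem 0.2]{larsen-pink}, $H$ has normal subgroups $H_3\subset H_2\subset H_1$ with the following properties: $[H:H_1]$ is bounded in terms of $n$; $H_1/H_2$ is a product of simple groups of Lie type in characteristic $\ell$; $H_2/H_3$ is abelian of order prime to $\ell$; and $H_3$ is an $\ell$-group. As $\bar\rho$ is semisimple, $H_3$ is trivial. Once $\ell$ exceeds the bound on $[H:H_1]$, we must therefore have $H_1\neq H_2$. If $n=2$, then $H$ is irreducible, because a diagonalizable group has order prime to $\ell$. For $\ell\geq5$, Dickson's classification shows that $H$ contains a conjugate of $SL_2(\mathbb{F}_\ell)$. This proves (1).

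For (2), the rational first homology of a fiber of $A$ is an $n$-dimensional representation of $\Gamma$ over $E$. Extend scalars along an embedding $E\subset\Qb$ which induces $\lambda$. The resulting representation $\rho$ arises from geometry, and $\bar\rho(\Gamma)$ is a quotient of the monodromy group of $A[\lambda]$. By (1), $\rho$ has finite image. An abelian scheme with finite monodromy is isotrivial, by the theorem of the fixed part.
\end{proof}

\subsection{Balls around representations with finite image}
\begin{proof}[Proof of Corollary \ref{radius}]
Let $X'\to X$ be the \'etale cover corresponding to $\Gamma'=\ker(\Gamma\to G)$, and put $N_G=|G|\cdot N(X',n,1)$. For $\gamma\in\Gamma'$ we have $\rho(\gamma)\equiv1\bmod\ell^c$, so the eigenvalues of $\rho(\gamma)$ are congruent to $1$ modulo $\ell^c$. Since $c>1/(\ell-1)$, any such eigenvalue which is a root of unity equals $1$.

By Lemma \ref{kronecker}(1), it follows that $\rho|_{\Gamma'}$ has exponent $1$. Apply Theorem \ref{main} on $X'$ to the trivial representation. As $c>v_\ell(N(X',n,1))$, the group $\rho(\Gamma')$ is finite. By the previous paragraph it is trivial, so $\rho$ factors through $G$.

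Finally, the matrix
$$\frac1{|G|}\sum_{g\in G}\rho(g)\tau(g)^{-1}$$
intertwines $\tau$ with $\rho$. Because $c>v_\ell(|G|)$, it is congruent to the identity modulo the maximal ideal of $\Zl$. It is therefore an isomorphism.
\end{proof}

\end{document}
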